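\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Unirationality of Artin--Schreier quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M20, 14G17, 14E08, 11E39, 11T24}

\begin{abstract}
We study the Artin--Schreier covers of affine $d$-space given by $r$ equations that are quadratic in additive polynomials. They are the higher-dimensional analogues of the supersingular curves of van der Geer and van der Vlugt. Under an explicit rank condition, which holds for general equations whenever $r<d$, we prove that they are purely inseparably unirational. For $r\geq d$ the generic cover is not uniruled. As an application we show that the surface $z^p-z=x^a+y^b$ is unirational if and only if it is supersingular.
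\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Castelnuovo, a unirational surface over the complex numbers is rational. Zariski \cite{Za58} found that this is no longer true over an algebraically closed field $k$ of characteristic $p>0$, and it remains an open problem to recognize the unirational surfaces over such a field. Shioda \cite{Sh74} proved that they are \emph{supersingular}, that is, the Picard number of a smooth projective model equals its second Betti number. He conjectured the converse for simply connected surfaces \cite{Sh77}.

Shioda and Katsura \cite{SK79} confirmed the conjecture for the Fermat surfaces of degree $m\geq4$ prime to $p$, where both properties mean that $-1$ is a power of $p$ modulo $m$. Zou \cite{Zou26} has recently proved it for K3 surfaces of Artin invariant at most nine. In general it is false, as was shown by Church \cite{Ch25}. Hence cohomology alone does not decide whether a given supersingular variety is unirational.

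Next to the Fermat curves, the standard source of supersingularity is the family of curves
\[ z^p-z=xR(x), \qquad \text{$R$ an additive polynomial,} \]
of van der Geer and van der Vlugt \cite{GV92}. Their analogues in several variables have been studied from the cohomological side by Takeuchi \cite{Ta23}, and they include the elliptic surfaces $z^2+z=x^3+y^{2^n+1}$ of Elkies \cite{El94}. As far as we know, unirationality of these varieties was known only in special cases, where a ruling can be read off from the equation or the surface is rational or K3.

In this paper we solve the unirationality problem for all hypersurfaces of this kind, and for the generic complete intersections of every dimension and codimension. We call a polynomial in $k[x_1,\dots,x_d]$ \emph{quadratic} if it is a linear combination of monomials of the form
\begin{equation}\label{eq:monomials}
1, \qquad x_i^{p^a}, \qquad x_i^{p^a}x_j^{p^b}.
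\end{equation}
A system $Q=(Q_1,\dots,Q_r)$ of quadratic polynomials defines the smooth $d$-dimensional \emph{Artin--Schreier quadric}
\[ X_Q:=\{z_i^p-z_i=Q_i(x_1,\dots,x_d),\ i=1,\dots,r\}\subset\AAA^{d+r}. \]
To each subspace $U\subset\F_p^r$ we attach in Section~\ref{sec:forms} a \emph{rank} $\rk_Q(U)\leq d$, the codimension of the common radical of the polar forms of the polynomials $\sum a_iQ_i$ with $a\in U$. A variety is called \emph{purely inseparably unirational}, resp.\ \emph{purely inseparably ruled}, if it is the target of a dominant, generically finite, purely inseparable rational map from an affine space, resp.\ from a product $Y\times\AAA^1$. Our main result is proved in Section~\ref{sec:geometry}.

\begin{thm}\label{thm:main}
Let $Q=(Q_1,\dots,Q_r)$ be a system of quadratic polynomials in $d\geq1$ variables over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}[\upshape (a)]
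\item If $r<d$, then every irreducible component of $X_Q$ is purely inseparably ruled.
\item If
\begin{equation}\label{eq:star}
\rk_Q(U)>\dim U \quad\text{for every non-zero subspace $U\subset\F_p^r$,}
\end{equation}
then $X_Q$ is irreducible and purely inseparably unirational.
\item Fix $N\geq1$ and let the $Q_i$ range over the span of the monomials \eqref{eq:monomials} with $0\leq a,b\leq N$. If $r<d$, then \eqref{eq:star} holds on a dense open set of systems. If $r\geq d$ and the coefficients of the $Q_i$ are algebraically independent over $\F_p$, then $X_Q$ is irreducible and not uniruled.
\end{enumerate}
\end{thm}

\noindent
The threshold depends neither on $p$ nor on the degrees of the equations. We do not classify the special systems with $r\geq2$ that violate \eqref{eq:star}.

The proof takes place in the perfect closure of the function field. There the polar form of a quadratic polynomial becomes a hermitian matrix over the twisted Laurent ring $k[\tau,\tau^{-1}]$. This dictionary rests on Ore's adjoint \cite{Ore33} and is well known; see \cite{GV92}, \cite{Po96} and, for the skew-symmetric analogue, \cite{Da10}. The new step, in Section~\ref{sec:forms}, is that fewer than $d$ such forms in $d$ variables have a common isotropic vector. We obtain it by carrying the parameter count of Tsen's theorem \cite{Ts33} over to this non-commutative ring. An isotropic vector is an additive curve in $\AAA^d$, and its translates lift to rational curves on $X_Q$.

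In Section~\ref{sec:geometry} we also deduce two complete criteria. An irreducible hypersurface $z^p-z=Q$ is unirational if and only if it dominates no curve of positive genus. A quotient of a product of $n$ van der Geer--van der Vlugt curves by a subgroup of $(\Z/p)^n$ is unirational if and only if the subgroup acts non-trivially on every factor. In Section~\ref{sec:diagonal} we prove the analogue of the Shioda--Katsura theorem for the surfaces $z^p-z=x^a+y^b$.

\section{Hermitian forms over the twisted Laurent ring}\label{sec:forms}

We denote by $R^\perf$ the perfect closure of a reduced $k$-algebra $R$, and we set
\[ A:=k[x_1,\dots,x_d]^\perf. \]
For two elements of a perfect $k$-algebra we write $f\equiv g$ if $f-g=h^p-h$ for some element $h$ of the algebra. This relation is compatible with sums and is preserved by homomorphisms. We have $f^{p^a}\equiv f$ for each $a\in\Z$, and $c\equiv0$ for each $c\in k$.

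Let $\Lambda:=k[\tau,\tau^{-1}]$ be the ring of finite sums $\sum c_a\tau^a$ with the commutation rule $\tau c=c^p\tau$. Every perfect $k$-algebra is a left $\Lambda$-module via $\tau f=f^p$. The rule $(c\tau^a)^*:=\tau^{-a}c$ defines an involutive anti-automorphism of $\Lambda$. Since $cf^{p^a}g\equiv f\,(cg)^{p^{-a}}$, we have
\begin{equation}\label{eq:adjoint}
(\lambda f)\,g\equiv f\,(\lambda^*g) \quad\text{for each $\lambda\in\Lambda$.}
\end{equation}
For a matrix $S$ over $\Lambda$ we denote by $S^*$ its conjugate transpose.

The \emph{width} of a non-zero element of $\Lambda$ is the difference between its highest and lowest exponents. It is additive on products, and as $k$ is perfect there is division with remainder on either side. Thus $\Lambda$ is a left and right Euclidean domain, and it has a skew field of fractions $D$. By the Euclidean algorithm every non-zero column $\xi\in\Lambda^d$ can be written as
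\begin{equation}\label{eq:euclid}
\xi=S\cdot(g,0,\dots,0)^t \quad\text{where $S\in\GL_d(\Lambda)$ and $g\in\Lambda\setminus\{0\}$,}
\end{equation}
and the analogous statement holds for rows.

An element of $A$ is called \emph{quadratic} if it is a $k$-linear combination of the monomials \eqref{eq:monomials}, where now $a,b\in\Z$. A $d\times e$ matrix $S$ over $\Lambda$ defines a substitution $x=Sy$, that is, a $k$-algebra homomorphism
\[ A\longrightarrow k[y_1,\dots,y_e]^\perf, \qquad x_i\mapsto\sum_jS_{ij}y_j. \]
It carries quadratic elements to quadratic elements, and it is an isomorphism if $S\in\GL_d(\Lambda)$.

\begin{lem}\label{lem:gram}
For each quadratic element $Q\in A$ there is a unique $d\times d$ matrix $H(Q)=(h_{ij})$ over $\Lambda$ such that
\begin{equation}\label{eq:polar}
Q(x+x')-Q(x)-Q(x')\equiv\sum_{i,j}x_i\,(h_{ij}x_j') \quad\text{in $k[x,x']^\perf$.}
\end{equation}
It is $\F_p$-linear in $Q$, it depends only on the congruence class of $Q$, and it has the following properties.
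\begin{enumerate}[\upshape (a)]
\item It is hermitian, i.e., $H(Q)^*=H(Q)$.
\item A substitution $x=Sy$ transforms it into $S^*H(Q)S$.
\item It vanishes if and only if $Q\equiv c_1x_1+\dots+c_dx_d$ for some $c_i\in k$.
\end{enumerate}
\end{lem}

\begin{proof}
The left-hand side of \eqref{eq:polar} is the sum of a constant and of terms
\[ c\,x_i^{p^a}(x_j')^{p^b}\equiv x_i\,(\tau^{-a}c\,\tau^bx_j'). \]
This proves existence. To prove uniqueness, assume that the right-hand side of \eqref{eq:polar} is congruent to zero. We set $x_j'$ equal to a constant $c\in k$, keep $x_i$, and set the other variables equal to zero. We get $(h_{ij}c)\,x_i=f^p-f$ for some $f\in k[x_i]^\perf$, where $h_{ij}c\in k$ is the value of the operator $h_{ij}$ at $c$. If $f$ is non-constant then $f^p-f$ contains at least two non-constant monomials, namely those of highest and of lowest positive degree. Hence $f$ is constant, and so $h_{ij}$ vanishes at each $c\in k$, which means that $h_{ij}=0$.

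Linearity and the dependence on the congruence class follow from uniqueness. So do (a) and (b), by \eqref{eq:adjoint} and the symmetry of the left-hand side of \eqref{eq:polar} in $x$ and $x'$.

The matrix of a linear form is zero. Conversely, if $H(Q)=0$ then by \eqref{eq:polar} the element $Q$ is congruent to the sum of its restrictions to the coordinate axes, whose matrices vanish by (b). So we may assume that $d=1$. Every quadratic element in one variable satisfies
\begin{equation}\label{eq:onevariable}
Q\equiv cx+\sum_{e\geq0}\gamma_ex^{1+p^e}, \quad\text{where $\gamma_0=0$ if $p=2$.}
\end{equation}
Then $H(Q)=\sum_e(\gamma_e\tau^e+\tau^{-e}\gamma_e)$, which vanishes only if all $\gamma_e$ do.
\end{proof}

Let $Q=(Q_1,\dots,Q_r)$ be a system of quadratic elements and let $U\subset\F_p^r$ be a subspace. The \emph{radical} of $U$ is the right $D$-vector space
\[ \Big\{\xi\in D^d \;\Big|\; H\Big(\sum a_iQ_i\Big)\xi=0 \text{ for each } a\in U\Big\}, \]
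and the \emph{rank} $\rk_Q(U)$ is its codimension in $D^d$. By Lemma~\ref{lem:gram} the rank is not changed by congruences, by invertible substitutions, or by adjoining a variable on which the $Q_i$ do not depend.

\begin{thm}\label{thm:tsen}
Let $H_1,\dots,H_r$ be hermitian $d\times d$ matrices over $\Lambda$. If $r<d$, then there is a non-zero column $\xi\in\Lambda^d$ such that $\xi^*H_\nu\xi=0$ for $\nu=1,\dots,r$.
\end{thm}

\begin{proof}
Choose $N$ such that the entries of the $H_\nu$ involve only powers $\tau^n$ with $|n|\leq N$. Choose $m\geq0$ such that $(d-r)(m+1)>rN$, i.e.,
\begin{equation}\label{eq:count}
d(m+1)>r(m+N+1).
\end{equation}
We look for a column with entries $\xi_j=\sum_{b=0}^mc_{jb}\tau^b$, where the $d(m+1)$ coefficients $c_{jb}\in k$ are unknown. A term $\eta\tau^n$ of the $(i,j)$-entry of $H_\nu$ contributes to $\xi^*H_\nu\xi$ the terms
\[ \tau^{-a}c_{ia}\,\eta\tau^n\,c_{jb}\tau^b=\big(c_{ia}\,\eta\,c_{jb}^{p^n}\big)^{p^{-a}}\tau^{n+b-a}, \qquad 0\leq a,b\leq m. \]
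Therefore
\[ \xi^*H_\nu\xi=\sum_{|e|\leq m+N}\gamma_{\nu e}(c)\,\tau^e, \]
where each $\gamma_{\nu e}$ belongs to the perfect closure of the polynomial ring in the unknowns and vanishes at $c=0$. As $\xi^*H_\nu\xi$ is self-adjoint, we have $\gamma_{\nu,-e}(c)=\gamma_{\nu e}(c)^{p^{-e}}$. So it suffices to solve the $r(m+N+1)$ equations
\[ \gamma_{\nu e}(c)=0, \qquad 1\leq\nu\leq r,\quad 0\leq e\leq m+N. \]
Raising them to a sufficiently high power of $p$ turns them into polynomial equations with the same solutions in $k$. The solution set contains the origin. By Krull's height theorem and \eqref{eq:count} it has positive dimension there, and so it contains a non-zero point.
\end{proof}

\begin{cor}\label{cor:normalform}
Let $Q_1,\dots,Q_r\in A$ be quadratic, where $r<d$. After an invertible substitution, with new variables $u$ and $v=(v_2,\dots,v_d)$, we have
\[ Q_\nu\equiv u\,L_\nu(v)+Q_\nu'(v) \quad\text{for $\nu=1,\dots,r$,} \]
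where $L_\nu,Q_\nu'\in k[v]^\perf$ and $Q_\nu'$ is quadratic.
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm:tsen} to the matrices $H_\nu=H(Q_\nu)$ and write $\xi$ as in \eqref{eq:euclid}. Then $g^*(S^*H_\nu S)_{11}\,g=0$, and so $(S^*H_\nu S)_{11}=0$ because $\Lambda$ is a domain. After the substitution defined by $S$ we may therefore assume that the $(1,1)$-entry of each $H_\nu$ is zero. By Lemma~\ref{lem:gram}\,(b), (c) we have $Q_\nu(u,0)\equiv c_\nu u$ for some $c_\nu\in k$. Evaluating \eqref{eq:polar} at $x=(u,0)$ and $x'=(0,v)$ we obtain
\[ Q_\nu(u,v)\equiv u\Big(c_\nu+\sum_{j\geq2}(H_\nu)_{1j}v_j\Big)+Q_\nu(0,v). \qedhere \]
\end{proof}

\section{A class of purely inseparably unirational varieties}\label{sec:geometry}

For a system $Q=(Q_1,\dots,Q_r)$ of quadratic elements of $A$ we set
\[ A_Q:=A[z_1,\dots,z_r]/(z_i^p-z_i-Q_i)_{1\leq i\leq r}. \]
This algebra is finite and \'etale over $A$, hence perfect. Its total ring of fractions $F_Q$ is a finite product of perfect fields, each containing $A$. If the $Q_i$ are polynomials, then $A_Q$ is the perfect closure of the coordinate ring of $X_Q$, and the factors of $F_Q$ are the perfect closures of the function fields of the components of $X_Q$. Up to $k$-isomorphism, $A_Q$ does not change if we replace the $Q_i$ by congruent elements, transform the system by a matrix in $\GL_r(\F_p)$, or make an invertible substitution.

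If a variety $X$ satisfies $k(X)^\perf\cong k(t_1,\dots,t_d)^\perf$, then it is purely inseparably unirational. Indeed, the finitely generated field $k(X)$ is contained in one of the rational fields $k(t_1^{1/p^n},\dots,t_d^{1/p^n})$, which is then finite and purely inseparable over it. In the same way, an isomorphism $k(X)^\perf\cong k(Y)(t)^\perf$ implies that $X$ is purely inseparably ruled.

The rational curves on $X_Q$ come from the following lemma. It is an explicit case of the fact that over a perfect field the torsors under one-dimensional smooth connected unipotent groups are affine lines.

\begin{lem}\label{lem:line}
Let $K$ be a perfect field of characteristic $p$, let $\lambda_1,\dots,\lambda_s\in K$ be linearly independent over $\F_p$, and let $\mu_1,\dots,\mu_s\in K$. Then
\[ K[u,z_1,\dots,z_s]/(z_i^p-z_i-\lambda_iu-\mu_i)_{1\leq i\leq s} \]
is a polynomial ring in one variable over $K$.
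\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. The first equation eliminates $u=(z_1^p-z_1-\mu_1)/\lambda_1$. For $i\geq2$ we put $\rho_i:=\lambda_i/\lambda_1$ and $w_i:=z_i-\rho_i^{1/p}z_1$. The remaining equations become
\[ w_i^p-w_i=(\rho_i^{1/p}-\rho_i)\,z_1+\mu_i-\rho_i\mu_1, \qquad i=2,\dots,s. \]
The elements $1,\rho_2,\dots,\rho_s$ are linearly independent over $\F_p$, and the $\F_p$-linear map $\rho\mapsto\rho^{1/p}-\rho$ has kernel $\F_p$. Hence the coefficients of $z_1$ are linearly independent, and the induction hypothesis applies with $z_1$ in place of $u$.
\end{proof}

\begin{prop}\label{prop:step}
Let $Q$ be a system of $r$ quadratic elements in $d>r$ variables. Then there is a system $Q'$ of at most $r$ quadratic elements in $d-1$ variables with the following properties.
\begin{enumerate}[\upshape (a)]
\item If $F_{Q'}$ is the product of the fields $K_1,\dots,K_n$, then
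\[ F_Q\cong K_1(t)^\perf\times\dots\times K_n(t)^\perf. \]
\item If $Q$ satisfies \eqref{eq:star}, then so does $Q'$.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary~\ref{cor:normalform} we may assume that $Q_i=uL_i+Q_i'$, where $L_i$ and $Q_i'$ belong to $A':=k[v_2,\dots,v_d]^\perf$. Transforming the system by a matrix in $\GL_r(\F_p)$ we arrange that, for some $s\geq0$, the elements $L_1,\dots,L_s$ are linearly independent over $\F_p$ while $L_{s+1}=\dots=L_r=0$. These operations preserve condition \eqref{eq:star}. We define
\[ Q':=(Q_{s+1}',\dots,Q_r'). \]
This is a subsystem of $Q$ that does not depend on $u$, and so (b) holds.

Let $B$ be the $A'$-algebra attached to $Q'$. Then
\[ A_Q=B[u]^\perf[z_1,\dots,z_s]/(z_i^p-z_i-L_iu-Q_i')_{1\leq i\leq s}. \]
We invert the non-zero elements of $A'$, which are not zero divisors in $A_Q$. This replaces $B$ by $K_1\times\dots\times K_n$. Hence it replaces $A_Q$ by the product of the perfect closures of the algebras
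\[ K_\nu[u,z_1,\dots,z_s]/(z_i^p-z_i-L_iu-Q_i')_{1\leq i\leq s}. \]
Each $K_\nu$ is perfect and contains $A'$, so $L_1,\dots,L_s$ remain linearly independent in it. By Lemma~\ref{lem:line} the displayed algebra is isomorphic to $K_\nu[t]$. Passing to total rings of fractions we obtain (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (a) follows from Proposition~\ref{prop:step}\,(a), because each $K_\nu$ is finite over $k(v_2,\dots,v_d)^\perf$ and is therefore the perfect closure of a function field.

(b) We prove by induction on $d$ that $F_Q\cong k(t_1,\dots,t_d)^\perf$ for every system of quadratic elements that satisfies \eqref{eq:star}. This is clear if $r=0$. If $r\geq1$ then $d\geq\rk_Q(\F_p^r)>r$, and so Proposition~\ref{prop:step} applies. By induction $F_{Q'}\cong k(t_1,\dots,t_{d-1})^\perf$, and hence $F_Q\cong F_{Q'}(t_d)^\perf$ has the required form.

(c) For a quadratic polynomial $P$ in the given span, let $C(P)$ be the $d\times d$ matrix over $k$ formed by the coefficients of the monomials $x_ix_j^{p^N}$. Then
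\[ H(P)=C(P)\,\tau^N+\text{lower powers of $\tau$.} \]
Let $\xi\in\Lambda^d$ be a non-zero column, with highest term $\eta\,\tau^m$ where $\eta\in k^d$. The coefficient of $\tau^{N+m}$ in $H(P)\xi$ is the product of $C(P)$ and the column of the $p^N$-th powers of the entries of $\eta$. So if $C(P)$ is invertible, then $H(P)$ is injective on $\Lambda^d$, and by clearing denominators also on $D^d$.

The systems for which $C(\sum a_iQ_i)$ is invertible for each of the finitely many non-zero $a\in\F_p^r$ form a dense open set defined over $\F_p$. On this set every non-zero subspace $U$ has rank $d$, and so \eqref{eq:star} holds if $r<d$. Moreover, on this set no non-trivial combination $\sum a_iQ_i$ is congruent to zero, and so $X_Q$ is irreducible by Artin--Schreier theory.

Now let $r\geq d$ and let the coefficients be algebraically independent over $\F_p$. The variety $X_Q$ is a finite cover of the variety defined by the first $d$ equations, so we may assume that $r=d$. Let $T$ be the affine space of all systems over $\overline{\F}_p$. Uniruledness is not affected by extending an algebraically closed ground field, so it suffices to consider the geometric generic fibre of the universal family over $T$.

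Let $R$ be a discrete valuation ring of the function field of $T$ that dominates the local ring of the point $(x_1^{p+1},\dots,x_d^{p+1})\in T$. We pull back the universal family to $R$ and take its closure in $\PP^{2d}_R$. The geometric special fibre of this flat projective $R$-scheme has a component birational to the $d$-th power of the curve $z^p-z=x^{p+1}$. This curve has positive genus, so the component is not uniruled. Now, if the geometric generic fibre of a flat projective scheme over a discrete valuation ring is uniruled, then so is every irreducible component of the geometric special fibre \cite[IV.1.5--1.8]{Ko96}. Hence the geometric generic fibre is not uniruled.
\end{proof}

By a \emph{van der Geer--van der Vlugt curve} we mean the smooth projective model of a curve $z^p-z=Q(x)$, where $Q$ is a quadratic polynomial in one variable with $H(Q)\neq0$. Let $e$ be the largest index with $\gamma_e\neq0$ in \eqref{eq:onevariable}. The degree $1+p^e$ is prime to $p$, and so the curve has genus $(p-1)p^e/2>0$.

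\begin{cor}\label{cor:hypersurface}
Let $Q$ be a quadratic polynomial such that the hypersurface $X=\{z^p-z=Q\}\subset\AAA^{d+1}$ is irreducible. Then exactly one of the following holds.
\begin{enumerate}[\upshape (a)]
\item $X$ is purely inseparably unirational.
\item $k(X)^\perf\cong k(C\times\AAA^{d-1})^\perf$ for a van der Geer--van der Vlugt curve $C$.
\end{enumerate}
In case {\upshape (b)} the matrix $H(Q)$ has rank one, and $X$ dominates a curve of positive genus.
\end{cor}

\begin{proof}
In case (b) the field $k(X)$ contains $k(C)^{p^n}$ for some $n$. Thus $X$ dominates a curve of positive genus and is not unirational, so the two cases exclude each other.

If the rank of $H(Q)$ is at least two, then (a) holds by Theorem~\ref{thm:main}. If the rank is zero, then $Q$ is congruent to a linear form, which is non-zero because $X$ is irreducible. Then the equation eliminates one of the variables, and (a) holds.

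Assume that the rank is one. We choose a non-zero row of $H(Q)$ and a matrix $S\in\GL_d(\Lambda)$ that transforms it by right multiplication into $(g,0,\dots,0)$. The kernel of this row is the radical, which therefore contains the last $d-1$ columns of $S$. Hence the hermitian matrix $S^*H(Q)S$ is zero outside its $(1,1)$-entry. After the substitution $x=Sy$, the element $Q(y)-Q(y_1,0,\dots,0)$ has matrix zero. By Lemma~\ref{lem:gram}\,(c) and \eqref{eq:onevariable} we get
\[ Q\equiv P(y_1)+c_2y_2+\dots+c_dy_d, \]
where $P$ is a quadratic polynomial with $H(P)\neq0$. If some $c_j$ is non-zero then we eliminate $y_j$ and obtain (a). Otherwise we obtain (b).
\end{proof}

On each van der Geer--van der Vlugt curve the group $\F_p$ acts by translation of $z$.

\begin{cor}\label{cor:product}
Let $C_1,\dots,C_n$ be van der Geer--van der Vlugt curves, let $G$ be a subgroup of $\F_p^n$, and let $Y:=(C_1\times\dots\times C_n)/G$. The following are equivalent.
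\begin{enumerate}[\upshape (i)]
\item $Y$ is purely inseparably unirational.
\item $Y$ is unirational.
\item $G$ acts non-trivially on each $C_i$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (i) implies (ii). If $G$ acts trivially on $C_i$ then $Y$ dominates $C_i$, so (ii) implies (iii).

Assume (iii), and let $z_i^p-z_i=P_i(x_i)$ be the equation of $C_i$. The function field of $Y$ is generated over $k(x_1,\dots,x_n)$ by the functions $\sum a_iz_i$ with $a\in G^\perp\subset\F_p^n$. Hence $Y$ is birational to the Artin--Schreier quadric of the polynomials $\sum a_iP_i(x_i)$, where $a$ runs through a basis of $G^\perp$.

The matrix of such a polynomial is diagonal, with entries $a_iH(P_i)$. Thus the rank of a non-zero subspace $U\subset G^\perp$ is the number of coordinates that do not vanish identically on $U$. This number is at least $\dim U$, and equality would force $U$ to contain a standard basis vector. By (iii) no standard basis vector lies in $G^\perp$. So \eqref{eq:star} holds, and (i) follows from Theorem~\ref{thm:main}.
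\end{proof}

\section{The surfaces $z^p-z=x^a+y^b$}\label{sec:diagonal}

We now look more closely at the smooth affine surfaces
\[ S_{a,b}:=\{z^p-z=x^a+y^b\}\subset\AAA^3, \]
where $a,b\geq2$ are prime to $p$.

\begin{thm}\label{thm:diagonal}
The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $S_{a,b}$ is unirational.
\item $S_{a,b}$ is supersingular.
\item There are integers $i,j\geq1$ such that $a$ divides $p^i+1$ and $b$ divides $p^j+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (iii). By raising $x$ and $y$ to suitable powers we see that $S_{a,b}$ is dominated by $S_{p^i+1,\,p^j+1}$. The polynomial $x^{p^i+1}+y^{p^j+1}$ is quadratic, and its matrix is diagonal with the non-zero entries $\tau^i+\tau^{-i}$ and $\tau^j+\tau^{-j}$. Thus (i) follows from Theorem~\ref{thm:main}\,(b). That (i) implies (ii) is Shioda's theorem \cite{Sh74}.

The remaining implication is a classical computation with Gauss sums, as in \cite{SK79} and \cite{Ev81}. Assume (ii). The difference between the second Betti number and the Picard number is invariant under birational maps and under extensions of the algebraically closed ground field. So we can choose a finite field $\F_q$, with $q=p^f$ congruent to $1$ modulo $ab$, and a smooth projective compactification $\overline S$ of $S_{a,b}$ over $\F_q$, such that Frobenius acts on the second $\ell$-adic cohomology group of $\overline S$ as multiplication by $q$.

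By character orthogonality and the Hasse--Davenport relation \cite{We49},
\[ \#S_{a,b}(\F_{q^n})=q^{2n}+\sum_{\psi,\chi,\chi'}\big(g(\chi,\psi)\,g(\chi',\psi)\big)^n. \]
Here $\psi$ runs through the non-trivial characters of $\F_p$ composed with the trace, while $\chi$ and $\chi'$ run through the non-trivial characters of $\F_q^*$ with $\chi^a=\chi'^{\,b}=1$. The Gauss sums $g$ have absolute value $q^{1/2}$. The boundary $\overline S\setminus S_{a,b}$ is a curve, so in its point count all terms of absolute value $q^n$ have positive sign. By Deligne's theorem \cite{De74}, the eigenvalues of Frobenius on the $w$-th cohomology group of $\overline S$ have absolute value $q^{w/2}$. Hence each product of Gauss sums above is an eigenvalue on the second cohomology group, i.e.,
\[ g(\chi,\psi)\,g(\chi',\psi)=q. \]
It follows that $g(\chi,\psi)$ does not depend on $\chi$. As $g(\chi,\psi)\,g(\chi^{-1},\psi)=\pm q$, its valuation is $1/2$ for any $p$-adic valuation that takes the value $1$ at $q$.

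By Stickelberger's theorem \cite[\S6.2]{Wa97}, the valuations of the sums $g(\chi,\psi)$ are the numbers $\frac1f\sum_{n=0}^{f-1}\{cp^n/a\}$ with $0<c<a$, where the braces denote the fractional part. Therefore
\begin{equation}\label{eq:stickelberger}
\sum_{n=0}^{f-1}\Big(\Big\{\frac{cp^n}{a'}\Big\}-\frac12\Big)=0
\end{equation}
for each divisor $a'>1$ of $a$ and each integer $c$ prime to $a'$.

Suppose that $-1$ is not a power of $p$ modulo $a$. Then there is a character of $(\Z/a)^*$ that is trivial at $p$ and takes the value $-1$ at $-1$. Let $\theta$ be the associated primitive Dirichlet character and let $a'>1$ be its conductor. Multiplying \eqref{eq:stickelberger} by $\theta(c)$ and summing over $c\in(\Z/a')^*$, we find that the generalized Bernoulli number
\[ B_{1,\theta}=\sum_c\theta(c)\Big(\Big\{\frac c{a'}\Big\}-\frac12\Big) \]
vanishes. But $B_{1,\theta}\neq0$ for every odd primitive character \cite[Chapter~4]{Wa97}. This contradiction proves the assertion on $a$, and the assertion on $b$ follows by symmetry.
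\end{proof}

\begin{rem}
The surface $S_{a,b}$ is covered by the Fermat surface $Z^m-1=X^m+Y^m$ of degree $m=(p-1)ab$, via
\[ z=Z^{ab}, \qquad x=Z^bX^{m/a}, \qquad y=Z^aY^{m/b}. \]
This cover does not explain Theorem~\ref{thm:diagonal}. For $p\geq5$ no power of $p$ is congruent to $-1$ modulo $p-1$, and so the Fermat surface is not unirational \cite{SK79}.

If one can take $i=j$ in (iii), then an isotropic curve is visible from the equation, namely the line $y=\zeta x$ with $\zeta^{p^i+1}=-1$. In general there is no common exponent. For instance, $p^n+1$ is divisible by $p+1$ only for odd $n$, and by $p^2+1$ only for even $n$.
\end{rem}

We conclude by carrying out the construction for the surface $S_{2,p+1}$ with $p$ odd. Choose $\alpha\in k$ with $4\alpha^{2p+2}=-1$ and put $\beta:=-1/(2\alpha)$, so that
\[ 2\alpha\beta+1=0 \quad\text{and}\quad \beta^2=-\alpha^{2p}. \]
These two equations say that the column $\xi=(\alpha+\beta\tau,\,1)^t$ is isotropic for the matrix of $x^2+y^{p+1}$. The purely inseparable substitution
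\[ x=\alpha u+\beta u^p+w^p, \qquad y=u, \qquad z=t-\alpha^2u^2+2\beta^{1/p}uw \]
transforms the equation of $S_{2,p+1}$ into
\[ t^p-t=2u\,(\alpha w^p+\beta^{1/p}w)+w^{2p}. \]
This equation determines $u$ as a rational function of $t$ and $w$. Thus $(t,w)\mapsto(x,y,z)$ is a parametrization of $S_{2,p+1}$ that is purely inseparable of degree $p$. The lines $w=\text{const}$ are mapped to the rational curves that lie over the translates of the additive curve $x=\alpha y+\beta y^p$.

\begin{thebibliography}{Zou26}

\bibitem[Ch25]{Ch25}
B.~Church, \emph{Obstructions to unirationality for product-quotient surfaces over $\overline{\F}_p$}, preprint (2025).

\bibitem[Da10]{Da10}
S.~Datta, \emph{Metric groups attached to skew-symmetric biextensions}, Transform. Groups \textbf{15} (2010), 72--91.

\bibitem[De74]{De74}
P.~Deligne, \emph{La conjecture de Weil. I}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{43} (1974), 273--307.

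\bibitem[El94]{El94}
N.~D. Elkies, \emph{Mordell--Weil lattices in characteristic 2. I. Construction and first properties}, Internat. Math. Res. Notices (1994), no.~8, 343--361.

\bibitem[Ev81]{Ev81}
R.~J. Evans, \emph{Pure Gauss sums over finite fields}, Mathematika \textbf{28} (1981), 239--248.

\bibitem[GV92]{GV92}
G.~van der Geer and M.~van der Vlugt, \emph{Reed--Muller codes and supersingular curves. I}, Compositio Math. \textbf{84} (1992), 333--367.

\bibitem[Ko96]{Ko96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3), vol.~32, Springer, Berlin, 1996.

\bibitem[Ore33]{Ore33}
O.~Ore, \emph{On a special class of polynomials}, Trans. Amer. Math. Soc. \textbf{35} (1933), 559--584.

\bibitem[Po96]{Po96}
B.~Poonen, \emph{Fractional power series and pairings on Drinfeld modules}, J. Amer. Math. Soc. \textbf{9} (1996), 783--812.

\bibitem[Sh74]{Sh74}
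T.~Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. \textbf{211} (1974), 233--236.

\bibitem[Sh77]{Sh77}
T.~Shioda, \emph{Some results on unirationality of algebraic surfaces}, Math. Ann. \textbf{230} (1977), 153--168.

\bibitem[SK79]{SK79}
T.~Shioda and T.~Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. (2) \textbf{31} (1979), 97--115.

\bibitem[Ta23]{Ta23}
D.~Takeuchi, \emph{Quadratic $\ell$-adic sheaf and its Heisenberg group}, preprint (2023).

\bibitem[Ts33]{Ts33}
C.~Tsen, \emph{Divisionsalgebren \"uber Funktionenk\"orpern}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1933), 335--339.

\bibitem[Wa97]{Wa97}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Grad. Texts in Math., vol.~83, Springer, New York, 1997.

\bibitem[We49]{We49}
A.~Weil, \emph{Numbers of solutions of equations in finite fields}, Bull. Amer. Math. Soc. \textbf{55} (1949), 497--508.

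\bibitem[Za58]{Za58}
O.~Zariski, \emph{On Castelnuovo's criterion of rationality $p_a=P_2=0$ of an algebraic surface}, Illinois J. Math. \textbf{2} (1958), 303--315.

\bibitem[Zou26]{Zou26}
H.~Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, preprint (2026), arXiv:2611.26115.

\end{thebibliography}

\end{document}
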